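\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfd}{\mathsf{d}}

\begin{document}

\title{Cointegration rank tests under arbitrary innovation distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Johansen's trace test for the number of common stochastic trends has asymptotically exact size under every non-degenerate i.i.d.\ innovation law, once its critical value is computed by permuting residuals. No moments, tail index, domain of attraction, symmetry or density are needed, and the components may have different tails. Size and consistency hold uniformly over non-degenerate exchangeable innovations, over initial values, and over all coefficient matrices of a vector autoregression whose stable roots have modulus at most $\rho_T$, provided that $T(1-\rho_T)\to\infty$. Without this last condition no test is consistent, even for Gaussian data. In the same generality we obtain consistent estimators of the number of trends and confidence sets for the cointegrating space. We also prove that a wild bootstrap is valid under heterogeneous heavy-tailed innovations, and we extend all results to linear processes of infinite order.
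\end{abstract}

\maketitle

\section{Introduction}

The number $m$ of common stochastic trends in an $N$-variate time series is usually determined by the likelihood ratio tests of Johansen (1991, 1995). Their tabulated critical values rest on finite variances, and so do the bootstrap versions of Cavaliere, Rahbek and Taylor (2010, 2012). When the innovations are attracted to a non-Gaussian stable law, the null distribution depends on that law, and in particular on its unknown tail index (Caner, 1998; She and Ling, 2020). A practitioner who does not know the tails therefore does not know the size of the test.

Several ways around this problem have been proposed. Guo, Ling and Mi (2022) and Guo and Ling (2023) select the rank consistently by shrinkage, for innovations with a common tail index. Barigozzi, Cavaliere and Trapani (2024), henceforth BCT, find a gap in the spectrum of a ratio of sample moment matrices, and turn it into a test whose null distribution comes from auxiliary random numbers. They need no knowledge of the tail index, but they assume that all linear combinations of the innovations share it. Hallin, van den Akker and Werker (2016) construct rank-based tests for elliptical innovations. Resampling has been shown to work for a single series: Jach and Kokoszka (2004) use subsampling, and Cavaliere, Georgiev and Taylor (2018) use the wild bootstrap for symmetric innovations attracted to a stable law. BCT observe that these methods have no multivariate counterpart, and expect one to be extremely hard to obtain. We know of no later solution.

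\medskip
\textit{Contribution}
\medskip

We solve this problem, and we do so with no assumption on the tails. We keep Johansen's statistic and compare it with a simple function of randomly permuted residuals. Our main result, Theorem \ref{th:test}, says that the resulting $p$-value is asymptotically uniform under the null and tends to zero under the alternative. The innovations need only be exchangeable and not confined to a hyperplane. They may be discrete or skewed, may have no logarithmic moment, and may have a law that changes with the sample size $T$. In particular, the test statistic need not have a limit distribution.

The result is also uniform in the dynamics. The only requirement is that the stable roots stay at a distance of larger order than $1/T$ from the unit circle. This cannot be weakened (Proposition \ref{pr:sharp}), so the test attains the minimax separation rate. Uniformity of this kind is delicate even with finite variances; see Giraitis and Phillips (2006) for one series, and Holberg and Ditlevsen (2023), who treat confidence regions in first-order systems under restrictions on the Jordan structure.

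The proof has two parts. First, we standardise the innovations by their own sample covariance matrix. This removes the tails from the problem, but it can make the autoregressive coefficients arbitrarily large. We show that the stationary regressors nevertheless lie in the span of an almost orthonormal system, which depends on the coefficients only through the characteristic roots. This reduces the trace statistic to a function of the standardised innovations. Second, we show that the permutation distribution of this function has no atoms in the limit, whatever the values being permuted. This is what makes the size exact.

Permutation methods for infinite-variance regression go back to LePage and Podg\'orski (1996). Aue, Berkes and Horv\'ath (2008) study permuted CUSUM statistics, and Cavaliere, Georgiev and Taylor (2016) study permutation and wild bootstraps for stationary univariate autoregressions. That a bootstrap can be valid although its distribution stays random is the theme of Cavaliere and Georgiev (2020). Our representation of permuted partial sums is in the spirit of Kallenberg (1973). The fact that a derivative vanishes on a level set, of which we prove a discrete version, is familiar from the work of Bouleau and Hirsch (1991).

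\medskip
\textit{Structure of the paper and notation}
\medskip

Section \ref{sec:theory} sets out the model and the asymptotic theory. Section \ref{sec:inf} contains the tests, the estimators of $m$ and the confidence sets. Section \ref{sec:ext} treats heterogeneous innovations and infinite-order dynamics, and Section \ref{sec:concl} concludes. Lemmas and proofs are in Appendices \ref{app:lem} and \ref{app:proofs}.

We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, spectral and Frobenius norms. The orthogonal projection on the columns of $X$ is $P_X$, the vector of $T$ ones is $\one$, and $M_1=I-P_{\one}$. Constants $C,c_0$ may change from line to line. Probability conditional on the data is $P^*$.

\section{Theory}\label{sec:theory}

Let $y_t\in\R^N$ satisfy
\begin{equation}\label{vecm}
\Delta y_t=\alpha(\beta'y_{t-1}+\gamma t)+\sum_{i=1}^{k-1}\Gamma_i\Delta y_{t-i}+\mu+\eps_t,\qquad 1\le t\le T .
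\end{equation}
This is Johansen's model with an unrestricted constant and a restricted trend. It is the natural specification here, because $\mu$ absorbs the location of $\eps_t$, which need not have a mean. The constant and the trend are always fitted, even if their coefficients are zero. The initial values are arbitrary and may depend on the innovations. Put
\[
A(z)=(1-z)I-\alpha\beta'z-(1-z)\sum_{i=1}^{k-1}\Gamma_iz^i .
\]
The integers $N$, $k$ and $m$ are fixed. \emph{Everything else may depend on $T$.}

\begin{assumption}\label{as:roots}
(i) The matrices $\alpha,\beta$ are $N\times r$ of rank $r=N-m$, and $\det A(z)=(1-z)^mA_0(z)$, where the polynomial $A_0$ has no zero in $|z|<1/\rho_T$ for some $\rho_T\in[0,1)$. (ii) $T(1-\rho_T)\to\infty$.
\end{assumption}

Part (i) is the usual $I(1)$ condition with $m$ common trends. We call the reciprocals of the zeros of $A_0$ the stable roots. They may be complex or repeated, and no bound is placed on the coefficients.

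\begin{assumption}\label{as:exch}
The vectors $\eps_1,\dots,\eps_T$ are exchangeable, and the probability that they lie in a common affine hyperplane tends to zero.
\end{assumption}

Every i.i.d.\ sequence whose law is not concentrated on an affine hyperplane satisfies Assumption \ref{as:exch}.

The passage from one tail index to arbitrary tails changes the problem. Let $y_{2,t}=\eps_{2,t}$ and $\Delta y_{1,t}=\Delta y_{2,t-1}+\eps_{1,t}$, where $\eps_{1,t}$ is Gaussian and $\eps_{2,t}$ is symmetric stable of index $\eta<1$. Both assumptions hold, with $m=1$. The random walk in $y_{1,t}$ contributes $O_p(T^2)$ to $\sum y_ty_t'$, while the stationary part is of order $T^{2/\eta}$. Hence the eigenvalues of the matrix $(\sum\Delta y_t\Delta y_t')^{-1}\sum y_ty_t'$ used by BCT converge to $1$ and $1/3$, and show no sign of the trend.

\subsection{Asymptotics}

Let $R_0$ and $R_1$ be the matrices of residuals from regressing $\Delta y_t$ and $(y_{t-1}',t)'$ on a constant and $\Delta y_{t-1},\dots,\Delta y_{t-k+1}$. Put
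\[
\wh E=(I-P_{R_1})R_0,\qquad W=\wh E'\wh E,\qquad H=R_0'P_{R_1}R_0 .
\]
Solve $Hw_i=\nu_iWw_i$ with $\nu_1\le\dots\le\nu_N$ and $w_i'Ww_l=1\{i=l\}$. The numbers $\nu_i/(1+\nu_i)$ are Johansen's squared canonical correlations. His trace statistic for $j$ common trends, that is for cointegration rank $N-j$, is
\[
LR_j=T\sum_{i=1}^j\ln(1+\nu_i).
\]
We shall resample the matrix $\wh V=\wh E\,(w_1,\dots,w_N)$, which satisfies $\wh V'\wh V=I$ and $\one'\wh V=0$.

For a matrix $V$ with rows $v_1',\dots,v_T'$, let $V_{(n)}$ consist of its first $n$ columns. Let $F_j(V)$ be the $T\times(j+1)$ matrix obtained by demeaning the rows $T^{-1/2}(\sum_{s<t}v_{s,1},\dots,\sum_{s<t}v_{s,j},\,t/T)$. For $j\le n$ define
\[
q_{j,n}(V)=T\,\big\|P_{F_j(V)}V_{(n)}\big\|_F^2 .
\]
Thus $q_{j,j}(V)$ is a statistic for testing no cointegration among $j$ random walks with increments $V_{(j)}$. Let $\Pi$ be a uniformly distributed $T\times T$ permutation matrix, independent of the data. Call a deterministic sequence of $T\times N$ matrices $V=V_T$ \emph{admissible} if $V'V=I$ and $\one'V=0$.

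\begin{proposition}\label{pr:perm}
Let $V$ be admissible, let $0\le j\le n\le N$ with $n\ge1$, and put $F=F_j(\Pi V)$.
\begin{enumerate}
\item[(i)] $F'F$, $(F'F)^{-1}$ and $q_{j,n}(\Pi V)$ are $O_p(1)$.
\item[(ii)] If $\wt V$ is admissible and $\|\wt V-V\|\to0$, then $q_{j,n}(\Pi\wt V)-q_{j,n}(\Pi V)\to_p0$.
\item[(iii)] If $j\ge1$, every subsequential weak limit of $q_{j,n}(\Pi V)$ has a continuous distribution function.
\end{enumerate}
\end{proposition}

No Lindeberg condition is imposed, so a few rows may carry all the mass of $V$. To connect this result with the data, define
\begin{equation}\label{stand}
\Sigma=\sum_{t=1}^T(\eps_t-\bar\eps)(\eps_t-\bar\eps)',\qquad u_t=\Omega'\Sigma^{-1/2}(\eps_t-\bar\eps),\qquad U=(u_1,\dots,u_T)' .
\end{equation}
Here $\bar\eps$ is the sample mean, and $\Omega$ is an orthogonal matrix, depending only on $\Sigma$ and $\alpha$, such that the first $m$ rows of $\Omega'\Sigma^{-1/2}\alpha$ vanish.

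\begin{theorem}\label{th:exp}
Under Assumptions \ref{as:roots} and \ref{as:exch}:
\begin{enumerate}
\item[(i)] if $m\ge1$, then $LR_m=q_{m,m}(U)+o_p(1)=O_p(1)$;
\item[(ii)] if $m<N$, then $P\{LR_{m+1}\ge c_0T(1-\rho_T)\}\to1$, where $c_0>0$ depends only on $N$ and $k$;
\item[(iii)] $\|\wh V-U\,\mathrm{diag}(\Omega_1,\Omega_2)\|\to_p0$ for some random orthogonal matrices $\Omega_1,\Omega_2$ of orders $m$ and $r$.
\end{enumerate}
\end{theorem}

\section{Inference on the common trends}\label{sec:inf}

\subsection{Testing hypotheses on the number of common trends}

To test $H_0:m=j$ against $m<j$ at level $a\in(0,1)$, we proceed as follows.

\smallskip
\noindent\textbf{Step 1} Compute $LR_j$ and $\wh V$.

\noindent\textbf{Step 2} Permute the rows of $\wh V$ at random and compute $q_{j,j}(\Pi\wh V)$.

\noindent\textbf{Step 3} Reject if $p_j=P^*\{q_{j,j}(\Pi\wh V)\ge LR_j\}$ is at most $a$.
\smallskip

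The $p$-value is a function of the data alone, and it can be computed to any precision by repeating Step 2. The autoregression is estimated only once.

\begin{theorem}\label{th:test}
Under Assumptions \ref{as:roots} and \ref{as:exch}, $p_m$ converges in distribution to the uniform law on $[0,1]$ if $m\ge1$, and $p_j\to_p0$ for every $j>m$.
\end{theorem}

Since the theorem holds along arbitrary sequences of models, it holds uniformly. Fix $\rho_T$ with $T(1-\rho_T)\to\infty$, and any $\delta_T\to0$. Let $\mathcal P_T(m)$ consist of all models \eqref{vecm} that satisfy Assumption \ref{as:roots}(i) and whose innovations are exchangeable and lie in a common affine hyperplane with probability at most $\delta_T$. Then, for $1\le j\le N$ and $a\in(0,1)$,
\[
\sup_{P\in\mathcal P_T(j)}\big|P(p_j\le a)-a\big|\to0,\qquad \min_{m<j}\ \inf_{P\in\mathcal P_T(m)}P(p_j\le a)\to1 .
\]
The composite null $m\ge j$ of BCT is tested by rejecting when $\max_{i\ge j}p_i\le a$. By the theorem, this test is consistent and has asymptotic level $a$, which is attained when $m=j$.

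The condition on the roots is necessary for any procedure.

\begin{proposition}\label{pr:sharp}
Let $T(1-\rho_T)$ be bounded and $1\le j\le N$. There are Gaussian models $P_0\in\mathcal P_T(j)$ and $P_1\in\mathcal P_T(j-1)$ such that no test with asymptotic level $a<1$ under $P_0$ has power tending to one under $P_1$.
\end{proposition}

\subsection{Determining $m$}

Johansen's sequential procedure tests $j=N,N-1,\dots$ and stops at the first non-rejection. With our $p$-values it returns $\wh m=\max\{j:p_j>a\}$, or $0$ if every hypothesis is rejected. Alternatively, put $LR_0=0$ and let $\wt m$ minimise $LR_j-c_Tj(j+1)$ over $0\le j\le N$. The choice $c_T=\ln T$ is BIC.

\begin{theorem}\label{th:m}
Let Assumptions \ref{as:roots} and \ref{as:exch} hold. Then $P(\wh m>m)\to0$, and $P(\wh m=m)$ tends to $1-a$ if $m\ge1$ and to $1$ if $m=0$. If $c_T\to\infty$ and $c_T=o(T(1-\rho_T))$, then $P(\wt m=m)\to1$.
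\end{theorem}

\subsection{Confidence sets for the cointegrating space}

Let $0<m<N$ and $b_0=(\beta',\gamma)'$. The loadings of the common trends span the orthogonal complement of $\beta$, so inference on $b_0$ is also inference on the loadings. For an $(N+1)\times r$ matrix $b$ of rank $r$, the Gaussian likelihood ratio statistic against the unrestricted autoregression is
\[
LR(b)=T\ln\det\big\{W^{-1}R_0'(I-P_{R_1b})R_0\big\}.
\]
Define $\mathcal C=\{b:P^*(q_{m,N}(\Pi\wh V)\ge LR(b))>a\}$. One critical value serves for all $b$.

\begin{theorem}\label{th:cs}
Under Assumptions \ref{as:roots} and \ref{as:exch}, $P(b_0\in\mathcal C)\to1-a$ and
\[
\sup_{b\in\mathcal C}\|P_{R_1b}-P_{R_1b_0}\|=O_p\big(\{T(1-\rho_T)\}^{-1/2}\big).
\]
\end{theorem}

The distance is the sine of the largest angle between the two sets of equilibrium errors. It does not depend on the units of the series, which matters when their tails differ. The set $\mathcal C$ also tests the rank, so it may be empty, in which case the supremum is zero.

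\section{Extensions}\label{sec:ext}

\subsection{Heterogeneous innovations}

Changes in scale destroy exchangeability. Under symmetry we can use the wild bootstrap instead: $\Pi$ is now diagonal, with independent entries equal to $\pm1$ with probability $1/2$. In \eqref{stand} we replace $\bar\eps$ by $0$.

\begin{assumption}\label{as:wild}
(i) The law of $(\eps_1,\dots,\eps_T)$ is unchanged when any of the $\eps_t$ are replaced by $-\eps_t$, and $\Sigma$ is nonsingular with probability tending to one. (ii) $|u_t|^2\le\varsigma_T\ell_t$ for all $t$, where $\varsigma_T=O_p(1)$ and the variables $\ell_t\ge0$ satisfy $E\ell_t\le1/T$ and $E\ell_s\ell_t\le1/T^2$ for $s\ne t$. (iii) There is a fixed open interval $I_0\subset(0,1)$ such that, for each open interval $I\subset I_0$, the smallest eigenvalue of $\sum_{t/T\in I}u_tu_t'$ is bounded away from zero in probability.
\end{assumption}

\begin{theorem}\label{th:wild}
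Theorems \ref{th:exp}--\ref{th:cs} hold for the wild bootstrap if Assumption \ref{as:exch} is replaced by Assumption \ref{as:wild}.
\end{theorem}

Assumption \ref{as:wild} covers the heterogeneous design of BCT. Let $\eps_t=\sigma(t/T)e_t$, where $\sigma\ge0$ has bounded variation and $\int\sigma>0$, and the $e_t$ are i.i.d., symmetric and attracted to a full-dimensional stable law of index $\eta\in(0,2]$. Then $\sigma$ is bounded, and bounded away from zero on some interval $I_0$. For each interval $I$, the normalised sum $\sum_{t/T\in I}e_te_t'$ converges in law to the quadratic variation over $I$ of the limiting L\'evy process, which is positive definite. This gives (iii). It also gives (ii) with $\ell_t=e_t'(\sum_se_se_s')^{+}e_t/(2N)$, because these variables are exchangeable and their sum is at most $1/2$.

The assumption also covers dependent volatility. If (i) holds, $E|\eps_t|^4\le C$, and $T^{-1}\sum_{t/T\in I}\eps_t\eps_t'$ has an $O_p(1)$ inverse for each $I$, we can take $\ell_t$ proportional to $|\eps_t|^2/T$.

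\subsection{Infinite-order dynamics}

The lag order need not be known or finite. We now take the moving average model of BCT, add the usual invertibility condition, and fit \eqref{vecm} with a growing number of lags, as in Saikkonen (1992).

\begin{assumption}\label{as:ma}
(i) $y_t=\mu_0+\mu_1t+\sum_{s=1-k}^tC(L)\eps_s$ for $t>-k$, with $\eps_s=0$ for $s\le-k$. (ii) $C(z)=\sum_{i\ge0}C_iz^i$ does not depend on $T$, $C_0=I$, $\|C_i\|$ decays geometrically, $C(1)$ has rank $m$, and $\det C(z)/(1-z)^{r}$ has no zero in $|z|\le1$. (iii) $\max_{-k<t\le T}|\eps_t|+\|\Sigma^{-1}\|=O_p(T^{C})$ for some $C$. (iv) $k/\ln T\to\infty$ and $k^3/T\to0$.
\end{assumption}

Part (iii) holds for every non-degenerate i.i.d.\ sequence with $E|\eps_t|^\delta<\infty$ for some $\delta>0$. We now define $A(z)=(1-z)C(z)^{-1}$, $A(1)=-\alpha\beta'$ and $\gamma=-\beta'\mu_1$.

\begin{theorem}\label{th:ma}
Theorems \ref{th:exp}--\ref{th:wild} hold if Assumption \ref{as:roots} is replaced by Assumption \ref{as:ma} and $1-\rho_T$ is replaced by $1/k$. The constant $c_0$ in Theorem \ref{th:exp} is then absolute.
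\end{theorem}

\section{Conclusions}\label{sec:concl}

Heavy tails invalidate the tabulated critical values of Johansen's test, but not the statistic itself. With permutation critical values, the test has the correct asymptotic size for all non-degenerate exchangeable innovations, and it detects alternatives at the best rate that can hold uniformly.

Our results are asymptotic and keep $N$ fixed. We give no rate for the size error and report no simulations. The optimality statement is minimax over innovation laws: for a particular heavy-tailed law, a test based on the true likelihood may be more powerful.

\appendix

\section{Technical lemmas}\label{app:lem}

We treat the \emph{permutation scheme} (Assumption \ref{as:exch}) and the \emph{wild scheme} (Assumption \ref{as:wild}) together. We condition throughout on $\Sigma$ being nonsingular. This event is invariant under $\Pi$ and has probability tending to one. In both schemes $U'U=I$, and $U$ has the same law as $\Pi U$.

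Our statistics are invariant under nonsingular linear transformations of $y_t$. We therefore multiply $y_t$ by $\Omega'\Sigma^{-1/2}$, absorb $\bar\eps$ in $\mu$, and renormalise $\beta$ and $\gamma$. In these coordinates the innovations are $u_t$ and $\alpha=(0,I_r)'$. The other coefficients are random and may be very large, but $A_0$ is unchanged.

\begin{lemma}\label{le:mom}
Take deterministic vectors $a_i\in\R^T$, matrices $B_i\in\R^{T\times T}$ with zero diagonal, and numbers $c_t\ge0$. The index $i$ runs over a finite set that may depend on $T$. Then
\begin{gather*}
\sum_i|U'a_i|^2=O_p\Big(T^{-1}\sum_i|a_i|^2\Big),\qquad \sum_i\|U'B_iU\|^2=O_p\Big(T^{-2}\sum_i\|B_i\|_F^2\Big),\\
\sum_tc_t|u_t|^2=O_p\Big(T^{-1}\sum_tc_t\Big).
\end{gather*}
\end{lemma}

\begin{proof}
Replace $U$ by $\Pi U$ and condition on the data. In the permutation scheme, consider a product of at most four entries of $\Pi U$ taken from $l$ distinct rows. Its mean is a sum over distinct row indices, divided by $T(T-1)\cdots(T-l+1)$. By inclusion--exclusion, the sum is a fixed linear combination of products of power sums $\sum_tu_{t,i_1}\cdots u_{t,i_p}$. These vanish for $p=1$ and have modulus at most one for $p\ge2$. So the mean is $O(T^{-l})$. Grouping terms by $l$, the second moment of an entry of $U'\Pi'B\Pi U$ is at most
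\[
C\Big[T^{-2}\|B\|_F^2+T^{-3}\sum_s\Big(\sum_t(|B_{st}|+|B_{ts}|)\Big)^2+T^{-4}\Big(\sum_{s,t}|B_{st}|\Big)^2\Big]\le CT^{-2}\|B\|_F^2 .
\]
Likewise $E^*|U'\Pi'a|^2\le C\{T^{-1}|a|^2+T^{-2}(\sum_t|a_t|)^2\}\le CT^{-1}|a|^2$, and each row of $\Pi U$ has mean square $N/T$. Markov's inequality gives the three bounds.

In the wild scheme, $E^*|U'\Pi a|^2=\sum_ta_t^2|u_t|^2$ and $E^*\|U'\Pi B\Pi U\|_F^2\le2\sum_{s\ne t}B_{st}^2|u_s|^2|u_t|^2$. Apply Assumption \ref{as:wild}(ii) and Markov's inequality.
\end{proof}

Say that a linear space $\mathcal K$ of real sequences $(f_h)_{h\ge1}$ has \emph{memory} $K\geq1$ if, for all $f\in\mathcal K$,
\begin{equation}\label{memory}
\Big(\sum_h|f_h|\Big)^2\le K\sum_hf_h^2\quad\text{and}\quad\sum_hhf_h^2\le K\sum_hf_h^2 .
\end{equation}

\begin{lemma}\label{le:filter}
Let $A_0(z)=\prod_{i=1}^d(1-\lambda_iz)$ be real, with $d\geq1$ and $|\lambda_i|\le\rho<1$. The real sequences for which $A_0(z)\sum_hf_hz^{h-1}$ is a polynomial of degree less than $d$ form a $d$-dimensional space with memory $4d\,25^d/(1-\rho)$.
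\end{lemma}

\begin{proof}
The complexified space has the classical Takenaka--Malmquist orthonormal basis (see Ninness and Gustafsson, 1997), with generating functions
\[
\psi_i(z)=\frac{(1-|\lambda_i|^2)^{1/2}}{1-\lambda_iz}\prod_{l<i}\frac{z-\bar\lambda_l}{1-\lambda_lz},\qquad 1\le i\le d .
\]
Put $\varrho=2/(1+\rho)$ and give the coefficient of $z^h$ the weight $\varrho^h$. For $|\lambda|\le\rho$ we have $1-|\lambda|\varrho\ge(1-|\lambda|)/(1+\rho)$. Hence the first factor of $\psi_i$ has squared weighted $\ell^2$ norm $(1-|\lambda_i|^2)/(1-|\lambda_i|^2\varrho^2)\le2$. Each other factor equals $-\bar\lambda+(1-|\lambda|^2)z/(1-\lambda z)$ and has weighted $\ell^1$ norm at most $5$. By Young's inequality and Cauchy--Schwarz, every $f$ in the space satisfies
\[
\sum_h\varrho^{2(h-1)}f_h^2\le2d\,25^d\sum_hf_h^2 .
\]
Both $\sum_{h\ge1}\varrho^{-2(h-1)}$ and $\sup_hh\varrho^{-2(h-1)}$ are at most $(1-\varrho^{-2})^{-1}\le2/(1-\rho)$. This gives \eqref{memory}.
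\end{proof}

Given a deterministic space $\mathcal K$ with orthonormal basis $(\phi_{ih})_{h\ge1}$, $1\le i\le D$, put $\phi_i=(\phi_{i1},\dots,\phi_{iT})'$. Let $\Phi_i$ be the strictly lower triangular $T\times T$ matrix with entries $(\Phi_i)_{ts}=\phi_{i,t-s}$, and define
\[
\mathbf D=(\Phi_1U,\dots,\Phi_DU,\phi_1,\dots,\phi_D).
\]
Let $X$ have rows $T^{-1/2}(\sum_{s<t}u_s',\,t/T,\,1)$.

\begin{lemma}\label{le:dict}
If $\mathcal K$ has memory $K$ and $D^2K/T\to0$, then
\[
\|\mathbf D'\mathbf D-I\|=o_p(1),\qquad\|U'\mathbf D\|=O_p\big(\sqrt{D/T}\big),\qquad\|X'\mathbf D\|=O_p\big(\sqrt{DK/T}\big).
\]
\end{lemma}

\begin{proof}
By \eqref{memory}, $\|\Phi_i\|\le\sqrt K$. Also $\|\Phi_i\|_F\le\sqrt T$ and $|\phi_i|\le1$. Since $\Phi_i$ has zero diagonal, Lemma \ref{le:mom} gives the second claim.

For the first claim, note that $\|\Phi_i'\Phi_l\|_F^2\le KT$ and $|\Phi_i'\phi_l|^2\le K$. By Lemma \ref{le:mom}, the off-diagonal parts of the matrices $\Phi_i'\Phi_l$ and the vectors $\Phi_i'\phi_l$ contribute $O_p(D^2K/T)$ to $\|\mathbf D'\mathbf D-I\|_F^2$. The $t$-th diagonal entry of $\Phi_i'\Phi_l$ is $1\{i=l\}-\sum_{h>T-t}\phi_{ih}\phi_{lh}$. The moduli of these deviations from $1\{i=l\}$, summed over $t$, are at most $\sum_hh|\phi_{ih}\phi_{lh}|\le K$. So they contribute $O_p(D^2K/T)$ to the norm. Finally $|\phi_i'\phi_l-1\{i=l\}|\le K/T$.

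For the third claim, let $S$ be the strictly lower triangular matrix of ones, and let $x$ be $\one$ or $(t/T)_{t\le T}$. The columns of $X$ are those of $T^{-1/2}SU$ and the two vectors $T^{-1/2}x$. All entries of $S'\Phi_i$, $S'\phi_i$, $\Phi_i'x$ and $x'\phi_i$ have modulus at most $\sqrt K$. The diagonal of $S'\Phi_i$ contributes at most $N\sqrt{K/T}$ to $T^{-1/2}U'S'\Phi_iU$. Lemma \ref{le:mom} handles the remaining random terms, and gives $\|X'\mathbf D\|_F^2=O_p(DK/T)$.
\end{proof}

Let $d=r+N(k-1)$, and let $Z$ be the $T\times d$ matrix with rows
\[
Z_{t-1}'=\big((\beta'y_{t-1}+\gamma t)',\Delta y_{t-1}',\dots,\Delta y_{t-k+1}'\big).
\]
Write $x\in\R^d$ conformably as $x=(x_0',x_1',\dots,x_{k-1}')'$ with $x_0\in\R^r$. If $d=0$, terms involving $Z$ are absent and we take $D=0$, $K=1$.

\begin{lemma}\label{le:struct}
Under Assumption \ref{as:roots} or Assumption \ref{as:ma}, there is a deterministic space $\mathcal K$ of dimension $D$ and memory $K$, with $D^2K/T\to0$, such that the following hold with probability tending to one.
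\begin{enumerate}
\item[(a)] Equation \eqref{vecm} holds with an error matrix $\wt U$ satisfying $\|\wt U-U\|\le T^{-3}$.
\item[(b)] There is an injective linear map $x\mapsto\theta(x)$ such that, for all $x\in\R^d$,
\[
|M_1(Zx-\mathbf D\theta(x))|\le T^{-3}|\theta(x)|,\qquad|x_0|\le2\sqrt K\,|\theta(x)| .
\]
\end{enumerate}
We can take $K\le C(N,k)/(1-\rho_T)$ under Assumption \ref{as:roots}, and $K=2k$ under Assumption \ref{as:ma}.
\end{lemma}

\begin{proof}
\textit{Under Assumption \ref{as:roots}.} Take $\wt U=U$. By \eqref{vecm}, $Z_t=\mathbf AZ_{t-1}+\mathbf Bu_t+\text{constant}$ for some matrices $\mathbf A,\mathbf B$. The companion matrix of the autoregression in levels fixes each point of the $m$-dimensional space $\{(v',\dots,v')':\beta'v=0\}$, and it induces $\mathbf A$ on the quotient. Hence $\det(I-z\mathbf A)=A_0(z)$. Let $\mathcal K$ be the space in Lemma \ref{le:filter}, with zero values of $\lambda_i$ added if $A_0$ has degree less than $d$. If $\bar Z$ is the fixed point of the noiseless recursion, then
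\[
x'(Z_{t-1}-\bar Z)=\sum_{h=1}^{t-1}f_h'u_{t-h}+g_t,\qquad f_h'=x'\mathbf A^{h-1}\mathbf B,\quad g_t=x'\mathbf A^{t-1}(Z_0-\bar Z).
\]
By Cramer's rule, $(g_h)$ and each coordinate of $(f_h)$ belong to $\mathcal K$. Let $\theta(x)$ collect their coefficients in the basis of $\mathcal K$. Then $M_1Zx=M_1\mathbf D\theta(x)$ and $|\theta(x)|^2=\sum_h(|f_h|^2+g_h^2)$.

The series $f(z)=\sum_hf_hz^h$ is the transfer function from $u_t$ to $x'Z_{t-1}$, while $A(z)^{-1}$ is the one from $u_t$ to $y_t$. Therefore
\begin{equation}\label{transfer}
f(z)'A(z)=z\,x_0'\beta'+(1-z)\sum_{i=1}^{k-1}x_i'z^i .
\end{equation}
At $z=1$ this gives $x_0=-\alpha'f(1)$. Since $\|\alpha\|\le1$, \eqref{memory} yields $|x_0|\le\sqrt K|\theta(x)|$. If $f=0$, then $x_0=0$, and \eqref{transfer} gives $x=0$. So $\theta$ is injective.

\textit{Under Assumption \ref{as:ma}.} Work first in the original coordinates. Take $\beta$ of rank $r$ with $\beta'C(1)=0$, and let $B(z)$ stack $\beta'C(z)/(1-z)$ on top of $\beta_\perp'C(z)$. By part (ii), $B(z)$ is analytic and invertible on a disc of radius greater than one. Hence
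\[
A(z)=B(z)^{-1}\begin{pmatrix}\beta'\\(1-z)\beta_\perp'\end{pmatrix}
\]
is analytic there, and $A(1)=-\alpha\beta'$ with $\alpha$ of rank $r$. So $y_t-\mu_0-\mu_1t$ has an error correction representation of infinite order with $\|\Gamma_i\|\le C\varrho^i$, for some $\varrho<1$ that also bounds the decay of the coefficients of $B$ and $C$.

By part (iii), the change of coordinates, its inverse and all innovations are bounded by a power of $T$ with probability tending to one. By part (iv), $T^C\varrho^k\to0$ for every $C$. Moving the lags $i\ge k$ into the error therefore gives (a).

In the new coordinates, $x'Z_{t-1}$ is a constant plus a moving average of past innovations, whose coefficients $f_h$ satisfy \eqref{transfer} and $|f_h|\le T^C\varrho^{h-k}|x|$ for $h>k$. The partial sums of the coefficients in \eqref{transfer} are $x_0'\beta'+x_i'$ for $1\le i<k$, and $x_0'\beta'$ for $i=k$. Hence $|x|\le T^C(\sum_h|f_h|^2)^{1/2}$. It follows that $\sum_{h>2k}|f_h|$ is smaller than any power of $1/T$ times $(\sum_{h\le2k}|f_h|^2)^{1/2}$, uniformly in $x$.

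Let $\mathcal K$ consist of the sequences supported on $\{1,\dots,2k\}$, so that $D=K=2k$. After dropping the lags beyond $2k$, the variable $x'Z_{t-1}$ equals a constant plus $\sum_{h\le2k}f_h'u_{t-h}$ for all $t>2k$. The discrepancy for $t\le2k$ is a sequence $g\in\mathcal K$ that is linear in $x$. Let $\theta(x)$ collect $f_1,\dots,f_{2k}$ and $g$. Then (b) follows as before.
\end{proof}

\section{Proofs}\label{app:proofs}

In the wild scheme, we call a deterministic sequence $V$ \emph{admissible} if $V'V=I$ and, for each open interval $I\subset I_0$, the smallest eigenvalue of $\sum_{t/T\in I}v_tv_t'$ has positive lower limit. We prove Proposition \ref{pr:perm} for both schemes.

\begin{proof}[Proof of Proposition \ref{pr:perm}]
Discard the last $N-n$ columns of $V$, so that $v_i\in\R^n$.

\smallskip
\textit{Step 1: representation.} In the permutation scheme, take independent uniform variables $\tau_i$ on $[0,1]$, and let $\Pi$ move row $i$ to the position given by the rank of $\tau_i$. Put $\zeta_i(s)=1\{\tau_i\le s\}-s$ and $\chi_i=\tau_i-1/2$. In the wild scheme, let $\chi_i=\Pi_{ii}$ and $\zeta_i(s)=\chi_i1\{i/T\le s\}$. In both cases the processes $\zeta_i$ on $[0,1]$ are independent and centred, with total variation at most $2$. Put $Y=\sum_iv_i\zeta_i$. Doob's inequality gives $\sup_s|Y(s)|=O_p(1)$. In the permutation scheme it is applied to the martingale $Y(s)/(1-s)$ on $[0,1/2]$ and to its analogue in reversed time.

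For a right-continuous $f:[0,1]\to\R^n$ of bounded variation with $f(0)=0$, define
\[
\Xi(f)=\Big(f(1),\ \int f\,ds,\ \int sf\,ds,\ \int ff'\,ds,\ \int f(s-)\,df(s)'\Big)=\sL(f)+\sB(f,f),
\]
where $\sL$ is linear and $\sB$ is symmetric and bilinear. Integration by parts gives $|\sB(f_1,f_2)|\le C\sup|f_1|\,\|f_2\|_{TV}$.

Let $Y_1=\sum_iv_{1i}\zeta_{1i}$ and $Y_2=\sum_iv_{2i}\zeta_{2i}$, where the pairs $(\zeta_{1i},\zeta_{2i})$ are independent across $i$, centred, and of bounded total variation. Then
\begin{equation}\label{chaos}
E|\sL(Y_1)|^2\le C\sum_i|v_{1i}|^2,\qquad E|\sB(Y_1,Y_2)|^2\le C\sum_i|v_{1i}|^2\sum_i|v_{2i}|^2 .
\end{equation}
Indeed, in the double sum for $\sB(Y_1,Y_2)$ the diagonal is bounded by Cauchy--Schwarz. The off-diagonal terms are orthogonal unless they involve the same unordered pair of indices. In particular, $\Xi(Y)$ is tight.

Let $\bar f(s)$ be the vector $(f_1(s),\dots,f_j(s),s)'$ minus its integral, and put
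\[
G=\int\bar f\bar f'\,ds,\qquad M=\int\bar f(s-)\,df(s)' .
\]
Both are polynomials in $\xi=\Xi(f)$, and $G$ does not involve the last block of $\xi$. We regard them as functions of a free variable $\xi$, and put $Q(\xi)=\tr(M'G^{-1}M)$. The last diagonal entry of $G$ is $1/12$. The last row of $M$ is $\sfd(\xi)'$, where $\sfd=f(1)/2-\int f\,ds$. Thus
\begin{equation}\label{lower}
Q(\xi)\ge12\,|\sfd(\xi)|^2\quad\text{whenever }G(\xi)\text{ is positive definite}.
\end{equation}

Let $Y_T(s)$ be the sum of the first $\lfloor Ts\rfloor$ rows of $\Pi V$. In the wild scheme $Y_T=Y$. In the permutation scheme, $\sum v_i=0$, so $Y(s)$ is the sum of the first $\#\{i:\tau_i\le s\}$ rows. This count is binomial and independent of $\Pi$, and a sum of $l$ rows has second moment at most $nl/T$. Hence $\sup_sE|Y(s)-Y_T(s)|^2\le CT^{-1/2}$, while the first and last blocks of $\Xi(Y)$ and $\Xi(Y_T)$ coincide. In both schemes, therefore,
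\begin{equation}\label{GM}
F'F=G(\Xi(Y))+o_p(1),\qquad\sqrt T\,F'\Pi V=M(\Xi(Y))+o_p(1).
\end{equation}

\smallskip
\textit{Step 2: $G$ is nonsingular in the limit.} For $x\in\R^n$ let $x'G_1x=\min_{c_1,c_2}\int(x'Y-c_1-c_2s)^2ds$. The Schur complement of the last entry of $G$ is the leading $j\times j$ block of $G_1$. So it suffices to bound the smallest eigenvalue of $G_1$ from below in probability.

In the permutation scheme, put $z_l=\sum_iv_ie^{2\pi\mathrm il\tau_i}=-2\pi\mathrm il\int e^{2\pi\mathrm ils}Y(s)\,ds$ for $l\geq1$. For any integer $p$, Bessel's inequality gives
\[
\int(x'Y-c_1-c_2s)^2ds\ge\sum_{l=1}^p\frac{|x'z_l+c_2|^2}{(2\pi l)^2}\ge\frac1{4\pi^2p}\bigg[\frac1p\sum_{l=1}^p|x'z_l|^2-\Big|\frac1p\sum_{l=1}^px'z_l\Big|^2\bigg].
\]
By orthogonality, $E|p^{-1}\sum_lz_l|^2=n/p$ and $E\|p^{-1}\sum_lz_l\bar z_l'-I\|_F^2\le2n^2/p$. Hence $G_1\succeq(8\pi^2p)^{-1}I$ with probability at least $1-C/p$.

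In the wild scheme, choose nonzero smooth functions $\varphi_1,\varphi_2,\dots$ with integral zero and disjoint compact supports in $I_0$. Put $z_l=\int\varphi_l\,dY=-\int\dot\varphi_lY\,ds$. The derivative $\dot\varphi_l$ is orthogonal to $1$ and $s$, so $x'G_1x\ge(x'z_l)^2/\int\dot\varphi_l^2$ for all $x$ and $l$. Take any joint subsequential limit of $(G_1,z_1,z_2,\dots)$. The limiting $z_l$ are independent. For $x\ne0$ they satisfy $E(x'z_l)^2>0$, by admissibility, and $E(x'z_l)^4\le3\{E(x'z_l)^2\}^2$, since they are limits of Rademacher sums. So each $z_l$ avoids any given proper subspace with probability at least $1/3$. Therefore the $z_l$ span $\R^n$ almost surely, and the limit of $G_1$ is positive definite.

Together with \eqref{GM}, this proves (i) and shows that $q_{j,n}(\Pi V)=Q(\Xi(Y))+o_p(1)$. If $\wt Y$ is built from $\wt V$ with the same $\zeta_i$, then
\[
\Xi(\wt Y)-\Xi(Y)=\sL(\wt Y-Y)+\sB(\wt Y+Y,\wt Y-Y)\to_p0
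\]
by \eqref{chaos}. This proves (ii).

It remains to prove (iii). Fix a real number $q$ and define the polynomial $\sfp_q=\det G\cdot(Q-q)$. We must show that every subsequential limit law of $\Xi(Y)$ gives zero mass to $\{\sfp_q=0\}$. We pass to further subsequences freely.

\smallskip
\textit{Step 3: finitely many dominant rows.} In the permutation scheme, order the rows by decreasing norm and assume that $v_i\to\bar v_i$ for each $i$. In this step, suppose that $\sum_{i\le p}|\bar v_i|^2=n$ for some finite $p$. By \eqref{chaos}, the limit of $\Xi(Y)$ is $\Xi(Y_0)$ with $Y_0=\sum_{i\le p}\bar v_i\zeta_i$. On each of the $p!$ simplices on which $\tau_1,\dots,\tau_p$ have a given order, $\sfp_q(\Xi(Y_0))$ is a polynomial in the $\tau_i$. If it vanished with positive probability, it would vanish on a whole simplex. By Step 2, we would then have $Q=q$ almost everywhere on that simplex.

We show that this is impossible. Let $y$ be the first coordinate of $Y_0$, let $\sigma=\sum_i\bar v_{i,1}$, and put
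\[
f(s)=y(s)+\sigma s-\sigma=-\sum_{i\le p}\bar v_{i,1}1\{s<\tau_i\}.
\]
Since $j\ge1$ and $\int dy=0$, we have $Q\ge(\int f(s-)\,dy)^2/\int f^2ds$. Suppose $\max_i\tau_i\le\delta$. Then $\int f^2ds\le p\delta$. Since $\sum_i\bar v_{i,1}^2=1$,
\[
\int f(s-)\,dy=\int f(s-)\,df-\sigma\int f\,ds=-\tfrac12(\sigma^2+1)+O(\delta).
\]
So $Q\to\infty$ as $\delta\to0$, and $Q$ is essentially unbounded on every simplex.

\smallskip
\textit{Step 4: a direction of perturbation in all other cases.} There are now index sets $\mathcal J_g$, $g\ge1$, depending on $T$, such that
\[
\omega_{g,T}^2=\sum_{i\in\mathcal J_g}|v_i|^2\to\omega_g^2>0\quad(T\to\infty),\qquad\omega_g\to0\quad(g\to\infty).
\]
In the permutation scheme, if all $\bar v_i$ are nonzero, take $\mathcal J_g=\{g\}$. Otherwise $\bar v_i=0$ for $i>p$, say. The rows beyond $p$ are then uniformly small and, as Step 3 does not apply, their total mass has a positive limit. Let $\mathcal J_g$ carry a fraction $1/g$ of this mass in the limit. In the wild scheme, assume that the measures $\sum_i|v_i|^2\delta_{i/T}$ converge weakly. Choose $s_0\in I_0$, $s_0\ne1/2$, which is not an atom of the limit, and take $\mathcal J_g=\{i:|i/T-s_0|\le1/g\}$.

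Write $\omega=\omega_{g,T}$. Let $\approx$ mean that the difference tends to zero in probability when first $T\to\infty$ and then $g\to\infty$. Along subsequences, $\omega^{-2}\sum_{\mathcal J_g}v_iv_i'\approx S_\infty$ for a matrix $S_\infty$ of trace one. Fix a unit vector $e$ with $S_\infty e\ne0$, and define the deterministic functions
\[
h_{g,T}=\omega^{-2}\sum_{i\in\mathcal J_g}(v_i'e)\,v_i\,E(\chi_i\zeta_i),\qquad
h(s)=\begin{cases}S_\infty e\,(s^2-s)/2&\text{(permutation)},\\ S_\infty e\,1\{s\ge s_0\}&\text{(wild)}.\end{cases}
\]
Then $\sfd(\Xi(h))$ equals $S_\infty e/12$ or $(s_0-1/2)S_\infty e$, so it is nonzero. Along a further subsequence,
\begin{equation}\label{approx}
\sL(h_{g,T})\approx\sL(h),\qquad\sB(Y,h_{g,T})\approx\sB(Y,h),\qquad\sB(h_{g,T},h)\approx\xi_2,
\end{equation}
where $\xi_2$ is a constant that agrees with $\sB(h,h)$ except possibly in the last block. In the permutation scheme this holds because $\|h_{g,T}-h\|_{TV}\approx0$. In the wild scheme, $h_{g,T}\approx h$ in $L^2$ and at $s=1$, and the measures $dh_{g,T}$ have bounded total variation and are supported on $\{i/T:i\in\mathcal J_g\}$. At these points, $Y(s)$ and $Y(s-)$ differ from $Y(s_0)$ by at most $\omega$ in $L^2(P)$. Integration by parts then gives \eqref{approx}.

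Define the tight random vector $\Theta(Y)=(\Xi(Y),\,\sL(h)+2\sB(Y,h))$, with coordinates $(\xi_0,\xi_1)$. Let $\mathcal L$ be its limit law. Its derivative at $Y$ in the direction $f$ is
\[
\dot\Theta[f]=\big(\sL(f)+2\sB(Y,f),\ 2\sB(f,h)\big).
\]
Let $\partial=\xi_1\cdot\nabla_{\xi_0}+2\xi_2\cdot\nabla_{\xi_1}$, which maps polynomials in $(\xi_0,\xi_1)$ to polynomials. Write $\Theta=\Theta(Y)$. By \eqref{approx}, for every polynomial $\sfp$,
\begin{equation}\label{deriv}
\nabla\sfp(\Theta)\cdot\dot\Theta[h_{g,T}]\approx(\partial\sfp)(\Theta).
\end{equation}

\smallskip
\textit{Step 5: for every polynomial $\sfp$,}
\begin{equation}\label{local}
\mathcal L(\sfp=0,\ \partial\sfp\ne0)=0 .
\end{equation}
Redraw the variables with indices in $\mathcal J_g$ twice, independently. Denote the results by $\zeta_i^{(l)}$, $\chi_i^{(l)}$, $Y^{(l)}$ and $\Theta^{(l)}$, for $l=1,2$. By \eqref{chaos}, uniformly in $g$ and $T$,
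\[
\Theta^{(l)}-\Theta=O_p(\omega),\qquad\Theta^{(2)}-\Theta^{(1)}=\dot\Theta[Y^{(2)}-Y^{(1)}]+O_p(\omega^2).
\]
The last remainder is $\sB(Y^{(1)}+Y^{(2)}-2Y,\,Y^{(2)}-Y^{(1)})$. Hence
\begin{equation}\label{diff}
\frac{\sfp(\Theta^{(2)})-\sfp(\Theta^{(1)})}{\omega}=\Psi+O_p(\omega),\qquad\Psi=\omega^{-1}\nabla\sfp(\Theta)\cdot\dot\Theta[Y^{(2)}-Y^{(1)}].
\end{equation}
For each $g$, take a joint limit of $(\Theta,\Theta^{(1)},\Theta^{(2)},\Psi)$ as $T\to\infty$, and call its law $P_g$. The first three components each have law $\mathcal L$. For $\eta>0$,
\[
P_g\{\sfp(\Theta)=0,\ \sfp(\Theta^{(l)})\ne0\}\le P_g\{|\sfp(\Theta^{(l)})-\sfp(\Theta)|>\eta\}+\mathcal L(0<|\sfp|\le\eta).
\]
Letting $g\to\infty$ and then $\eta\to0$ shows that the left side tends to zero. Since $\omega_g>0$, \eqref{diff} passes to the limit, and so for every $\delta>0$
\begin{equation}\label{small}
P_g\{\sfp(\Theta)=0,\ |\Psi|\ge\delta\}\to0\qquad(g\to\infty).
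\end{equation}

Suppose now that $\mathcal L(\sfp=0,|\partial\sfp|>2\delta)=2\pi_0>0$. Choose $R$ so that, with probability at least $1-\pi_0/2$, we have $|\nabla\sfp(\Theta)\cdot\dot\Theta[f]|\le R\|f\|_{TV}$ for all $f$. Condition on the original $\zeta_i$, on this event, and write $E_0$ for the conditional mean. Then
\[
\Psi=\sum_{i\in\mathcal J_g}(\Psi_i^{(2)}-\Psi_i^{(1)}),\qquad\Psi_i^{(l)}=\omega^{-1}\nabla\sfp(\Theta)\cdot\dot\Theta[v_i\zeta_i^{(l)}].
\]
The $\Psi_i^{(l)}$ are independent and centred, with $|\Psi_i^{(l)}|\le2R|v_i|/\omega$. So $E_0\Psi^4\le CR^4$. By Cauchy--Schwarz,
\[
\big(\nabla\sfp(\Theta)\cdot\dot\Theta[h_{g,T}]\big)^2=\Big(\sum_{i\in\mathcal J_g}\frac{v_i'e}{\omega}E_0\big(\chi_i^{(1)}\Psi_i^{(1)}\big)\Big)^2\le\tfrac12E_0\Psi^2 .
\]
When the left side exceeds $\delta^2$, the Paley--Zygmund inequality shows that $|\Psi|\ge\delta$ with conditional probability at least some $c_0=c_0(\delta,R)>0$.

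For each $\eta>0$, the event $\{|\sfp(\Theta)|<\eta,\ |\partial\sfp(\Theta)|>2\delta\}$ has probability at least $2\pi_0+o(1)$ as $T\to\infty$. For large $g$, the two sides of \eqref{deriv} differ by more than $\delta$ with probability at most $\pi_0/2+o(1)$. Therefore
\[
\liminf_TP\{|\sfp(\Theta)|\le\eta,\ |\Psi|\ge\delta\}\ge c_0\pi_0 .
\]
The event is closed, so the same bound holds under $P_g$. Letting $\eta\to0$ contradicts \eqref{small}. This proves \eqref{local}.

\smallskip
\textit{Step 6: conclusion.} Apply \eqref{local} to $\sfp_q,\partial\sfp_q,\partial^2\sfp_q,\dots$ in turn. On $\{\sfp_q=0\}$ all these polynomials vanish $\mathcal L$-almost surely. They are the derivatives at $\lambda=0$ of the polynomial
\[
\lambda\mapsto\sfp_q(\xi(\lambda)),\qquad\xi(\lambda)=\xi_0+\lambda\xi_1+\lambda^2\xi_2,
\]
which is therefore identically zero.

For finite $T$, $\xi(\lambda)$ agrees with $\Xi(Y+\lambda h)$ outside the last block. Hence $G(\xi(\lambda))$ is positive semidefinite and $\sfd(\xi(\lambda))=\sfd(\xi_0)+\lambda\sfd(\Xi(h))$ for all $\lambda$. These are closed conditions, so they hold $\mathcal L$-almost surely. By Step 2, the polynomial $\det G(\xi(\lambda))$ is nonzero at $\lambda=0$. Thus, almost surely on $\{\sfp_q=0\}$, \eqref{lower} gives
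\[
q=Q(\xi(\lambda))\ge12\,|\sfd(\xi_0)+\lambda\sfd(\Xi(h))|^2
\]
for all but finitely many $\lambda$. This is impossible, because $\sfd(\Xi(h))\ne0$. Hence $\mathcal L(\sfp_q=0)=0$.
\end{proof}

\noindent\textit{Application to random matrices.} By (i) and (iii), for $j\ge1$ and every admissible $V$,
\begin{equation}\label{anti}
\lim_{\delta\to0}\ \limsup_{T\to\infty}\ \sup_qP\{|q_{j,n}(\Pi V)-q|\le\delta\}=0 .
\end{equation}
Since the sequence $V$ is arbitrary, (i), (ii) and \eqref{anti} hold uniformly over any sets $\mathcal V_T$ from which every selection is admissible. For each $\epsilon>0$ there are such sets, closed under right multiplication by orthogonal matrices, with $P(U\in\mathcal V_T)\ge1-\epsilon$. In the permutation scheme this is trivial. In the wild scheme, enumerate the subintervals $I_1,I_2,\dots$ of $I_0$ with rational endpoints. Choose $c_i>0$ and $T_i$ such that $\sum_{t/T\in I_i}u_tu_t'\succeq c_iI$ fails with probability at most $\epsilon2^{-i}$ for $T\ge T_i$, and let $\mathcal V_T$ impose these bounds for all $i$ with $T_i\le T$.

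Thus (i), (ii) and \eqref{anti} hold conditionally on the data, in probability, for $U$, for its rotations, and for matrices with orthonormal centred columns within $o_p(1)$ of these. As $U$ and $\Pi U$ have the same law, (i) also holds with $U$ in place of $\Pi V$.

\begin{proof}[Proof of Theorem \ref{th:exp}]
We use only the conclusions of Lemma \ref{le:struct}, and work on events whose probability tends to one. Put $F=F_m(U)$ and $P_Z=P_{M_1Z}$. By Proposition \ref{pr:perm}(i), $F'F$, its inverse and $\sqrt TF'U$ are $O_p(1)$. By Lemma \ref{le:mom}, $U'\one=O_p(1)$, and the columns of $F$ are combinations of those of $X$ with $O_p(1)$ coefficients. Lemmas \ref{le:dict} and \ref{le:struct}(b) now give $|M_1Zx|=(1+o_p(1))|\theta(x)|$ uniformly in $x$. Hence $M_1Z$ has rank $d$, and
\begin{equation}\label{orth}
\|P_ZU\|=O_p\big(\sqrt{D/T}\big),\qquad\|P_ZF\|=O_p\big(\sqrt{DK/T}\big).
\end{equation}

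The first $m$ rows of $\alpha$ vanish. Summing the first $m$ equations of \eqref{vecm} over time therefore shows that the columns of $F_m(\wt U)$ lie in the span of all the regressors. Put $F_\perp=(I-P_Z)F_m(\wt U)$. By \eqref{orth} and $D^2K/T\to0$,
\[
F_\perp'F_\perp=F'F+o_p(1),\qquad\sqrt TF_\perp'\wt U=\sqrt TF'U+o_p(1).
\]
The mutually orthogonal matrices $\one$, $M_1Z$ and $F_\perp$ have total rank $1+d+m+1=Nk+2$, which is the number of regressors. So they span the regressor space. It follows that
\begin{equation}\label{resid}
\wh E=(M_1-P_Z-P_{F_\perp})\wt U=U+o_p(1),\qquad W=I+o_p(1).
\end{equation}
Also $P_{R_1}=P_{R_\beta}+P_{F_\perp}$, where $R_\beta=R_1b_0$. Consequently
\begin{equation}\label{split}
P_{R_1}R_0=\Lambda+P_{F_\perp}\wt U,\qquad H=\Lambda'\Lambda+J/T,
\end{equation}
where
\[
\Lambda=R_\beta\alpha'+P_{R_\beta}\wt U,\qquad J=T\wt U'P_{F_\perp}\wt U=TU'P_FU+o_p(1)=O_p(1).
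\]

For each $v\in\R^r$ we have $R_\beta v=M_1Zx$ for some $x$ with $x_0=v$. So Lemma \ref{le:struct}(b) gives $|R_\beta v|\ge|v|/(3\sqrt K)$. By \eqref{orth}, $\|P_{R_\beta}\wt U\|\le\|P_Z\wt U\|=o_p(K^{-1/2})$. Therefore, uniformly in $w\in\R^N$,
\begin{equation}\label{signal}
|\Lambda w|\ge\frac{|\alpha'w|-o_p(1)|w|}{3\sqrt K}.
\end{equation}
The columns of $\Lambda$ lie in the span of $R_\beta$, so $\Lambda$ has rank exactly $r$. Applying \eqref{signal} and the Courant--Fischer theorem to the span of $\alpha$ gives $\nu_{m+1}\ge1/(10K)$. Hence $LR_{m+1}\ge T/(20K)$, which proves (ii).

Let $\alpha_\perp=(I_m,0)'$, and let $B$ be a basis of the kernel of $\Lambda$ with $B'WB=I$. By \eqref{signal}, $\alpha'B=o_p(1)$. Ky Fan's minimum principle gives
\[
T\sum_{i\le m}\nu_i\le\tr(B'JB)=\tr(\alpha_\perp'J\alpha_\perp)+o_p(1)=q_{m,m}(U)+o_p(1).
\]
In particular $|\Lambda w_i|^2\le\nu_i=O_p(1/T)$ for $i\le m$. Since $K/T\to0$, \eqref{signal} gives $\alpha'w_i=o_p(1)$ for $i\le m$. By \eqref{resid}, the matrix $(w_1,\dots,w_N)$ is then within $o_p(1)$ of a block diagonal orthogonal matrix, and (iii) follows. Finally,
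\[
T\sum_{i\le m}\nu_i\ge\sum_{i\le m}w_i'Jw_i=q_{m,m}(U)+o_p(1),
\]
and $LR_m=T\sum_{i\le m}\nu_i+o_p(1)$. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:test}]
Write $q=q_{m,m}$ and $\mathcal F_V(x)=P^*\{q(\Pi V)\ge x\}$. The function $q$ is unchanged when its argument is multiplied on the right by $\mathrm{diag}(\Omega_1,\Omega_2)$. So Theorem \ref{th:exp}(iii), Proposition \ref{pr:perm}(ii) and \eqref{anti} give $\sup_x|\mathcal F_{\wh V}(x)-\mathcal F_U(x)|\to_p0$. By Theorem \ref{th:exp}(i) and \eqref{anti},
\[
p_m=\mathcal F_U(q(U))+o_p(1).
\]
The possible values of $\Pi$ form a group, so $\mathcal F_{\Pi U}=\mathcal F_U$. Hence $\mathcal F_U(q(U))$ has the same law as $\mathcal F_U(q(\Pi U))$. Given $U$, the distribution function of the latter differs from the uniform one by at most the largest atom of $q(\Pi U)$. This atom is $o_p(1)$ by \eqref{anti}, which proves the first claim.

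If $j>m$, then $LR_j\ge LR_{m+1}\to_p\infty$, while $q_{j,j}(\Pi\wh V)=O_p(1)$ by Proposition \ref{pr:perm}(i). So $p_j\to_p0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:sharp}]
Under $P_0$, let $y_t=\mathrm{diag}(I_j,0)y_{t-1}+\eps_t$, with zero initial values and independent standard normal innovations. Under $P_1$, replace the first diagonal entry by $\rho_T$. The Kullback--Leibler divergence of $P_0$ from $P_1$ is $\frac12(1-\rho_T)^2\sum_{t\le T}(t-1)$, which is bounded. For any acceptance region $\mathcal A$, it is at least $P_0(\mathcal A)\ln\{1/P_1(\mathcal A)\}-\ln2$. So $P_1(\mathcal A)\to0$ forces $P_0(\mathcal A)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:m}]
By Theorem \ref{th:test}, all $j>m$ are rejected with probability tending to one. On that event, $\wh m=m$ exactly when $m=0$ or $p_m>a$. For $\wt m$, Theorem \ref{th:exp} gives $LR_j=o_p(c_T)$ for $j\le m$ and $LR_j/c_T\to_p\infty$ for $j>m$.
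\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cs}]
We have $R_0'(I-P_{R_1b})R_0=W+R_0'(P_{R_1}-P_{R_1b})R_0$. At $b=b_0$ this equals $W+J/T$. Hence $LR(b_0)=\tr J+o_p(1)=q_{m,N}(U)+o_p(1)$. The coverage statement follows by the proof of Theorem \ref{th:test} with $q=q_{m,N}$.

By Proposition \ref{pr:perm}(i), $\sup_{b\in\mathcal C}LR(b)=O_p(1)$. So $\|(I-P_{R_1b})P_{R_1}R_0\|=O_p(T^{-1/2})$ uniformly over $\mathcal C$. By \eqref{split}, the same bound holds for $(I-P_{R_1b})\Lambda$. By \eqref{signal}, $\Lambda$ has the same column space as $R_1b_0$, and its $r$-th singular value is at least $1/(4\sqrt K)$. Therefore
\[
\|P_{R_1b}-P_{R_1b_0}\|=\|(I-P_{R_1b})P_{R_1b_0}\|=O_p\big(\sqrt{K/T}\big)
\]
uniformly over $\mathcal C$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:wild} and \ref{th:ma}]
The lemmas and Proposition \ref{pr:perm} were proved for both schemes. The proofs of Theorems \ref{th:exp}--\ref{th:cs} use the dynamics only through Lemma \ref{le:struct}, which holds under Assumption \ref{as:ma} with $K=2k$.
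\end{proof}

\end{document}
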